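\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Ent}{\mathcal E}
\newcommand{\gs}{\gamma_\sharp}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Uniqueness up to the point of linear stability for the stationary McKean--Vlasov equation on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a class of attractive kernels on $\Sp^{n-1}$, $n\ge2$, which includes the noisy transformer and the heat kernel, we prove that the phase transition of the McKean--Vlasov equation is continuous if and only if the uniform state is the only stationary solution up to the point of linear stability. Uniqueness was previously known on half of this range. On the circle we prove the uniqueness conjecture of Mun and Rosenzweig for kernels whose Fourier coefficients are dominated by those of the logarithm. We disprove their more general conjecture that every continuous transition implies uniqueness: for general kernels the factor one half is optimal in every dimension.
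\end{abstract}

\tableofcontents

\section{Introduction}
Large systems of weakly interacting diffusions are described in the limit by the McKean--Vlasov equation. When each particle is a direction, such as a rod in a liquid crystal or a token in a transformer, the equilibria are the probability densities solving
\begin{equation}\label{eq:mv}
\gamma^{-1}\Delta\rho+\operatorname{div}(\rho\nabla W*\rho)=0\qquad\text{on }\Sp^{n-1}.
\end{equation}
Here $\gamma>0$ is the inverse temperature and $(W*\rho)(x)=\int W(\ip{x,y})\rho(y)\,d\sigma(y)$. Densities and integrals refer to the normalized surface measure $\sigma$, so the uniform state is $\bar\rho\equiv1$. The solutions of \eqref{eq:mv} are the critical points of the free energy
\[
\F_\gamma(\rho)=\gamma^{-1}\Ent(\rho)+\frac12\int\rho\,W*\rho,\qquad \Ent(\rho)=\int\rho\log\rho .
\]
Equivalently \cite[Section 2.1]{SS}, they satisfy
\begin{equation}\label{eq:gibbs}
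\rho=\frac{e^u}{\int e^u},\qquad u=K*\rho,\qquad K:=-\gamma W,
\end{equation}
and we take \eqref{eq:gibbs} as the definition of a solution.

Let $\hat W_k$ be the eigenvalue of $f\mapsto W*f$ on spherical harmonics of degree $k$, and suppose that $\hat W_k<0$ for some $k\ge1$. There are three thresholds,
\[
\gamma_u\le\gamma_c\le\gs:=-1/\min_{k\ge1}\hat W_k .
\]
The first is the infimum of the $\gamma$ for which a non-uniform solution exists. At the transition point $\gamma_c$ the state $\bar\rho$ ceases to be the unique global minimizer, and at $\gs$ it loses linear stability. The transition is \emph{continuous} if $\bar\rho$ is the only minimizer at $\gamma_c$ and minimizers tend to $\bar\rho$ as $\gamma\downarrow\gamma_c$.

Shalova and Schlichting \cite{SS} proved uniqueness for small $\gamma$ and gave a resonance condition which is sufficient for $\gamma_c<\gs$. Mun and Rosenzweig \cite{MR1,MR2} showed that the transition is continuous, with $\gamma_c=\gs$, if at $\gamma=\gs$
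\begin{equation}\label{eq:dom}
-\gamma\hat W_k\le b_k:=\frac{(k-1)!\,(n-1)!}{(k+n-2)!}\qquad\text{for all }k\ge1,
\end{equation}
with at least one strict inequality. For arbitrary solutions they obtained $\gamma_u\ge\gamma_c/2$, and they tentatively conjectured that uniqueness holds for all $\gamma\le\gamma_c$ in two settings:
\begin{itemize}
\item[(A)] on the circle, under \eqref{eq:dom} or its periodic version \cite[after Theorem 1.1]{MR1};
\item[(B)] on any sphere, whenever the transition is continuous \cite[Remark 2.4]{MR2}.
\end{itemize}
We prove (A). We prove (B) for a class of kernels containing the noisy transformer, which is the model studied in \cite{MR2}, and we show that (B) is false in general.

\subsection{Main results}
\paragraph{Sphere $\Sp^{n-1}$.} We work with the following attractive kernels.

\begin{assumption}[Absolute monotonicity]\label{as:am}
The kernel $W\in C^\infty([-1,1])$ satisfies $W'<0$ on $(-1,1)$ and $W^{(j)}\le0$ for all $j\ge2$.
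\end{assumption}

For such kernels $\hat W_1<\hat W_2\le\hat W_3\le\dots\le0$ (Lemma~\ref{lem:coef}), so $\gs=-1/\hat W_1$. Our main result gives a necessary and sufficient condition for continuity and, in the continuous case, the exact range of uniqueness.

\begin{theorem}[Phase transitions]\label{th:main}
Let $n\ge2$ and let $W$ satisfy Assumption~\ref{as:am}. Put $q=\hat W_2/\hat W_1$ and suppose that $\hat W_k/\hat W_1\le q^{k-1}$ for all $k\ge3$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $q\le1/n$;
\item[(ii)] $\bar\rho$ is the only solution of \eqref{eq:mv} for every $\gamma\le\gs$;
\item[(iii)] the transition is continuous;
\item[(iv)] $\gamma_c=\gs$.
\end{enumerate}
If they hold, then for $\gamma$ slightly larger than $\gs$ there is exactly one non-uniform solution $\rho_\gamma$ up to rotation. As $\gamma\downarrow\gs$ it satisfies $|\int x\rho_\gamma|\sim C(\gamma-\gs)^\nu$ with $C>0$, where $\nu=1/2$ if $q<1/n$ and $\nu=1/4$ if $q=1/n$.
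\end{theorem}

The decay hypothesis holds whenever the ratios $\hat W_{k+1}/\hat W_k$ are non-increasing. This is the case for the transformer kernel, the heat kernel and the polynomial opinion kernels of \cite{SS}, see Section~\ref{sec:examples}. The equivalence of (i), (iii) and (iv) also follows from the criteria of \cite{MR2}. What is new is (ii) and the description of all solutions just above $\gs$.

For $n\ge3$ we deduce (ii) from a more general statement. A function is \emph{zonal} if it depends only on $\ip{x,e}$ for some $e\in\Sp^{n-1}$. A solution is \emph{stable} if $\int h^2/\rho\ge\int h\,K*h$ for all $h\in L_2$ of mean zero. Local minimizers are stable.

\begin{theorem}[Uniqueness on the sphere]\label{th:sphere}
Let $n\ge3$, and let $W$ and $\gamma$ satisfy Assumption~\ref{as:am} and \eqref{eq:dom}. Then every zonal solution and every stable solution equals $\bar\rho$. If in addition
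\begin{equation}\label{eq:depth}
\gamma\,\bigl(\hat W_0-W(1)\bigr)\le2n,
\end{equation}
then $\bar\rho$ is the only solution.
\end{theorem}

A restriction on the higher modes cannot be avoided.

\begin{theorem}[Optimality of the factor one half]\label{th:half}
Let $n\ge2$ and $\eta\in(0,\frac12)$. There is a polynomial $W$ satisfying Assumption~\ref{as:am} whose transition is continuous, with $\gamma_c=\gs=1$, and for which $\F_\gamma$ has a non-uniform local minimizer for every $\gamma\in[\frac12+\eta,1]$.
\end{theorem}

\paragraph{Circle $\Sp^1$.} Here $b_k=1/k$, and no monotonicity or sign condition is needed.

\begin{theorem}[Uniqueness on the circle]\label{th:circle}
Let $n=2$. Suppose that $W$, as a function of the angle, is integrable and $2\pi/m$-periodic for an integer $m\ge1$. If $-\gamma\hat W_{mk}\le1/k$ for all $k\ge1$, with at least one strict inequality, then $\bar\rho$ is the only solution in $L_2$. If $W$ is bounded below, every solution lies in $L_2$.
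\end{theorem}

\begin{remark}[Limitations]
For $n\ge3$ we do not know whether \eqref{eq:dom} alone implies uniqueness for bounded kernels. Condition \eqref{eq:depth} is used only to exclude solutions which are both unstable and non-zonal. We do not determine $\gamma_u$ when $q>1/n$, nor the number of minimizers far above $\gs$.
\end{remark}

\subsection{Literature Review}
\paragraph{Bifurcations and phase transitions.}
The relation between $\gamma_c$, $\gs$ and continuity was developed on the torus in \cite{CP,CGPS} and on the sphere in \cite{SS}. The linear kernel is solved in \cite{FL}. Stationary states of the noisy transformer on the circle are studied in \cite{BBR}. The results closest to ours are those of \cite{MR1,MR2}. They rest on the Lebedev--Milin inequality and on the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL}, whose kernel has the eigenvalues $b_k$. Applied to solutions which are not minimizers, these inequalities lose a factor of two.

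\paragraph{Symmetry and rigidity.}
Our proofs do not use those inequalities, but they adapt three known ideas. The use of reflections and the Borsuk--Ulam theorem to relate symmetry to the Morse index is due to Pacella and Weth \cite{PW}, for semilinear elliptic equations. Lemma~\ref{lem:kw} is an identity of Kazdan--Warner type \cite{KW}. On the circle we apply a Hardy space inequality of G\'erard and Grellier \cite{GG} to the outer function of $\rho$. Symmetry of global minimizers can also be obtained by rearrangement \cite{BT}.

\section{Zonal functions and spherical convolution}
Throughout, $d=n-1$, $a_k=-\gamma\hat W_k$ and $\lambda_k=k(k+d-1)$. For $k\ge1$ the harmonics of degree $k$ form a space of dimension $N_k=\frac{(2k+d-1)(k+d-2)!}{k!\,(d-1)!}$, and $N_0=1$. The standard facts used below can be found in \cite{DX}.

For an integer $\delta\ge1$ let $\mu_\delta$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{\delta/2-1}dt$. It is the law of $t=\ip{x,e}$ on $\Sp^\delta$, and
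\begin{equation}\label{eq:mu}
(1-t^2)\mu_\delta=\tfrac{\delta}{\delta+1}\,\mu_{\delta+2}.
\end{equation}
Let $G^\delta_k$ be its orthogonal (Gegenbauer) polynomials with $G_k^\delta(1)=1$, and put $[f]_k^\delta=\int fG_k^\delta\,d\mu_\delta$. We omit the superscript when $\delta=d$, so that $a_k=[K]_k$. The Gegenbauer equation and the formula $(G_k^\delta)'=\frac{k(k+\delta-1)}{\delta}G_{k-1}^{\delta+2}$ give $[f]_k^\delta=\frac1{\delta+1}[f']_{k-1}^{\delta+2}$. Hence
\begin{equation}\label{eq:rod}
[f]_k^\delta=\kappa_j^\delta\,[f^{(j)}]_{k-j}^{\delta+2j}\quad(0\le j\le k),\qquad \kappa_j^\delta:=\prod_{i=0}^{j-1}\frac1{\delta+1+2i}.
\end{equation}

\begin{lemma}\label{lem:coef}
If $f$ is smooth and $f^{(k)},f^{(k+1)}\ge0$, then $[f]^\delta_k\ge[f]^\delta_{k+1}\ge0$. The first inequality is strict unless $f^{(k)}\equiv0$.
\end{lemma}
\begin{proof}
By \eqref{eq:rod}, $[f]^\delta_{k+1}$ is a positive multiple of $\int f^{(k+1)}d\mu_{\delta+2k+2}$, and $[f]^\delta_k-[f]^\delta_{k+1}=\kappa_k^\delta\int(1-t)f^{(k)}d\mu_{\delta+2k}$.
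\end{proof}

For smooth $W$ the $a_k$ decay faster than any power, and all solutions are smooth. A zonal solution is identified with its profile $\rho(t)$, and we write $r_k=[\rho]_k$. Then $r_0=1$, and $u=\sum_ka_kN_kr_kG_k$ converges in $C^\infty([-1,1])$. We call a solution \emph{monotone} if it is zonal and $u'>0$ on $(-1,1)$ for a suitable choice of the pole $e$.

Derivatives of a zonal convolution are again given by integral operators. For $n\ge3$ and $j\ge1$ put $D_jf=(1-t^2)^{j/2}f^{(j)}$ and
\[
Q_j(t,s)=\Bigl[\,\omega\mapsto K\bigl(ts+\omega\sqrt{(1-t^2)(1-s^2)}\bigr)\Bigr]^{d-1}_j .
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:Q}
Let $n\ge3$ and let Assumption~\ref{as:am} hold. Then:
\begin{enumerate}
\item[(a)] $D_j(K*f)(t)=\int Q_j(t,s)D_jf(s)\,d\mu_d(s)$ for every $f\in C^\infty([-1,1])$;
\item[(b)] the kernels are symmetric, and $0\le Q_j<Q_1$ on $(-1,1)^2$ for $j\ge2$;
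\item[(c)] $Q_1$ is positive semidefinite, and \eqref{eq:dom} implies $Q_1(t,t)\le\frac d{d-1}\le2$.
\end{enumerate}
\end{lemma}

\section{Sphere: Symmetry of solutions}
In this section $n\ge2$, Assumption~\ref{as:am} holds and $\rho$ is a solution. Let $A$ be the operator on $L_2(\Sp^{n-1})$ which annihilates constants and multiplies harmonics of degree $k\ge1$ by $\sqrt{a_k}$. It commutes with isometries, and $A^2h=K*h$ if $\int h=0$. Define
\[
Bg=A(\rho\,Ag).
\]
This operator is positive semidefinite. The squares of an orthonormal basis of harmonics of degree $k$ sum to $N_k$, so the trace of $B$ does not depend on $\rho$:
\begin{equation}\label{eq:trace}
\operatorname{tr}B=\sum_{k\ge1}a_kN_k=\gamma\,\bigl(\hat W_0-W(1)\bigr).
\end{equation}
We show that a lack of symmetry forces $B$ to have many large eigenvalues.

\begin{proposition}[Monotone or unstable]\label{prop:index}
If $\rho$ is neither uniform nor monotone, then $B$ has at least $n$ eigenvalues greater than $1$, counted with multiplicity, and $\rho$ is not stable.
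\end{proposition}
\begin{proof}
For a unit vector $v$ let $R_v$ be the reflection in $v^\perp$ and $\Pi_v$ the projection onto the functions which are odd under $R_v$. Put $H_v=\{\ip{x,v}>0\}$ and $\rho_v=\frac12(\rho+\rho\circ R_v)$. On odd functions $\Pi_vB\Pi_v=A\rho_vA$. Through $f=Ag$, its eigenspaces for nonzero eigenvalues correspond bijectively to those of
\[
f\mapsto K*(\rho_vf)=\int_{H_v}\bigl(K(\ip{\cdot,y})-K(\ip{\cdot,R_vy})\bigr)f(y)\rho_v(y)\,d\sigma(y).
\]
The latter operator is compact and self-adjoint on $L_2(H_v,\rho_v\sigma)$. Its kernel is strictly positive because $K$ is strictly increasing. By the Perron--Frobenius theorem, the top eigenvalue $\Lambda(v)$ of $\Pi_vB\Pi_v$ is simple and has a unit eigenvector $g_v$ with $Ag_v>0$ on $H_v$. Since $B$ is compact, $v\mapsto\Pi_vB\Pi_v$ is norm-continuous. Thus $v\mapsto g_v$ is continuous, and $g_{-v}=-g_v$.

\smallskip\noindent\textbf{Step 1: $\Lambda(v)>1$ for all $v$.}
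Suppose that $\Lambda(v)\le1$. Put $h=\rho-\rho\circ R_v$, $g=Ah$ and $w=Ag=u-u\circ R_v$. By \eqref{eq:gibbs}, $h=2\rho_v\tanh(w/2)$. Therefore
\[
\int\rho_vw^2=\ip{Bg,g}\le\|g\|_2^2=\int hw=\int2\rho_v\,w\tanh(w/2).
\]
As $2w\tanh(w/2)<w^2$ for $w\ne0$, we get $w=0$, that is $\rho=\rho_v$.

Every infinitesimal rotation $L$ commutes with convolution, so
\begin{equation}\label{eq:zero}
Lu=K*L\rho=K*(\rho\,Lu).
\end{equation}
Take $L_\xi=\ip{x,v}\partial_\xi-\ip{x,\xi}\partial_v$ with $\xi\perp v$. The functions $L_\xi u$ are odd under $R_v$. They do not all vanish, since the $L_\xi$ generate $\mathfrak{so}(n)$ and $u$ is not constant. Hence $\Lambda(v)=1$, and by simplicity $L_\xi u=c\ip{\xi,e}Ag_v$ for some $c>0$ and some unit vector $e\perp v$.

The $L_\xi$ with $\xi\perp e$ annihilate $u$ and generate $\mathfrak{so}(e^\perp)$. Together with $u=u\circ R_v$, this shows that $u$ is zonal with pole $e$. Finally, $L_eu=\ip{x,v}\,u'(\ip{x,e})$ is positive on $H_v$. So $\rho$ is monotone, a contradiction.

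\smallskip\noindent\textbf{Step 2: counting eigenvalues.}
Let $P$ be the spectral projection of $B$ for $(1,\infty)$, which has finite rank. Since $\ip{Bg_v,g_v}>1$, the odd continuous map $v\mapsto Pg_v$ has no zero on $\Sp^{n-1}$. By the Borsuk--Ulam theorem, $P$ has rank at least $n$.

As $n\ge2$, there is $g\ne0$ in the range of $P$ for which $h=\rho Ag$ has mean zero. Then $\int h^2/\rho=\ip{Bg,g}<\|Bg\|_2^2=\int h\,K*h$, so $\rho$ is not stable.
\end{proof}

Rotations supply further eigenvalues. We count them with the next lemma, which is also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:orbit}
If $n\ge3$ and $u\in C^\infty(\Sp^{n-1})$ is not zonal, then $\{Lu:L\in\mathfrak{so}(n)\}$ has dimension at least $n$.
\end{lemma}

\begin{proposition}[Axial symmetry]\label{prop:zonal}
If $n\ge3$ and \eqref{eq:depth} holds, then every solution is zonal.
\end{proposition}
\begin{proof}
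For $g=A(L\rho)$, identity \eqref{eq:zero} gives $Ag=Lu$ and $Bg=g$. If $\rho$ is not zonal, then by Lemma~\ref{lem:orbit} the eigenvalue $1$ of $B$ has multiplicity at least $n$. Proposition~\ref{prop:index} gives $n$ further eigenvalues greater than $1$. So $\operatorname{tr}B>2n$, which contradicts \eqref{eq:depth} and \eqref{eq:trace}.
\end{proof}

\section{Sphere: Uniqueness}
\subsection{Zonal solutions}
The bound \eqref{eq:dom} enters through an exact identity. Put $\theta_k=a_k/b_k$.

\begin{lemma}[Kazdan--Warner identity]\label{lem:kw}
For $n\ge2$ and smooth $W$, every zonal solution satisfies
\begin{equation}\label{eq:kw}
\sum_{k\ge1}(1-\theta_k)\,r_k\,(r_{k-1}-r_{k+1})=0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $(1-t^2)G_k'=\frac{\lambda_k}{2k+d-1}(G_{k-1}-G_{k+1})$ and $b_kN_k=\frac{d(2k+d-1)}{\lambda_k}$. Thus
\[
(1-t^2)u'=d\sum_{k\ge1}\theta_kr_k(G_{k-1}-G_{k+1}).
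\]
Integrate against $\rho\mu_d$. Since $\rho u'=\rho'$, the left side gives $d\,r_1$ by \eqref{eq:mu} and \eqref{eq:rod}. So $r_1=\sum_k\theta_kr_k(r_{k-1}-r_{k+1})$. Subtract this from the telescoping sum $r_1=\sum_kr_k(r_{k-1}-r_{k+1})$.
\end{proof}

To use \eqref{eq:kw} we need the signs of its terms. The next proposition provides them for every $\gamma$.

\begin{proposition}[Monotone solutions are absolutely monotone]\label{prop:am}
Let $n\ge3$, let Assumption~\ref{as:am} hold and let $\rho$ be a monotone solution. Then $\rho^{(j)}>0$ on $(-1,1)$ for all $j\ge0$, and $1=r_0>r_1>r_2>\dots>0$.
\end{proposition}
\begin{proof}
Put $\varphi_j=D_ju$ and $T_jf=\int Q_j(\cdot,s)f(s)\rho(s)\,d\mu_d(s)$. The operators $T_j$ are symmetric for the scalar product $\ip{\cdot,\cdot}_\rho$ of $L_2(\rho\mu_d)$. On $(-1,1)$ we have $\varphi_1>0$, and Lemma~\ref{lem:Q} gives
\[
T_1\varphi_1=\varphi_1,\qquad T_j\varphi_1<\varphi_1\quad(j\ge2).
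\]
We show $u^{(j)}\ge0$ by induction. Let $j\ge2$ and suppose that $u',\dots,u^{(j-1)}\ge0$. Differentiating $\rho=e^u/\int e^u$ gives
\begin{equation}\label{eq:bell}
\rho^{(j)}\ge\rho\,\bigl(u^{(j)}+(u')^j\bigr),
\end{equation}
because the omitted terms are products of lower derivatives with positive coefficients. By Lemma~\ref{lem:Q}(a) and (b), $\varphi_j\ge T_j\varphi_j$. So the negative part $\psi=\max(-\varphi_j,0)$ satisfies $\psi\le T_j\psi$, and
\[
\ip{\psi,\varphi_1-T_j\varphi_1}_\rho=\ip{\psi-T_j\psi,\varphi_1}_\rho\le0 .
\]
This forces $\psi=0$ and completes the induction. Now \eqref{eq:bell} gives $\rho^{(j)}>0$, and Lemma~\ref{lem:coef} gives the claim about $r_k$.
\end{proof}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{th:sphere}]
Let $\rho$ be a non-uniform zonal solution, and define $T_1$ and $\varphi_1\ne0$ as above. By Lemma~\ref{lem:Q} and Mercer's theorem, $T_1$ is positive semidefinite with trace $\int Q_1(t,t)\rho\,d\mu_d\le2$, and $T_1\varphi_1=\varphi_1$.

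If $\varphi_1$ changed sign, then $Q_1>0$ would give
\[
\ip{|\varphi_1|,T_1|\varphi_1|}_\rho>\ip{\varphi_1,T_1\varphi_1}_\rho=\ip{\varphi_1,\varphi_1}_\rho .
\]
Then $T_1$ would have an eigenvalue greater than $1$ besides the eigenvalue $1$, and its trace would exceed $2$. So $\varphi_1\ge0$, after replacing $e$ by $-e$ if necessary. Hence $\varphi_1=T_1\varphi_1>0$ on $(-1,1)$, and $\rho$ is monotone.

By Proposition~\ref{prop:am}, $r_k(r_{k-1}-r_{k+1})>0$ for all $k\ge1$. By \eqref{eq:dom}, $\theta_k\le1$, and $\theta_k\to0$ since $W$ is smooth. The sum in \eqref{eq:kw} is therefore positive, a contradiction.

Thus $\bar\rho$ is the only zonal solution. Stable solutions are zonal by Proposition~\ref{prop:index}. Under \eqref{eq:depth}, all solutions are zonal by Proposition~\ref{prop:zonal}.
\end{proof}

\section{Circle: Uniqueness}
\begin{proof}[Proof of Theorem~\ref{th:circle}]
If $W$ is bounded below, then $u$ is bounded above and $\rho$ is bounded. Every solution inherits the period of $W$, so after rescaling the angle we may assume $m=1$.

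Let $\rho\in L_2$ be a solution with Fourier coefficients $\rho_k$. Then $v=\log\rho\in L_2$ has coefficients $v_k=a_k\rho_k$ for $k\ge1$. The outer function
\[
\Phi(z)=\exp\Bigl(\frac{v_0}2+\sum_{k\ge1}v_kz^k\Bigr)=\sum_{j\ge0}c_jz^j
\]
lies in the Hardy space $H^2$ and satisfies $|\Phi|^2=\rho$ a.e.\ on the circle. Hence $\sum_j|c_j|^2=1$ and $\rho_k=\sum_jc_{j+k}\bar c_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:gg}
|\rho_k|^2\le\sum_{j\ge k}|c_j|^2,\qquad\text{and so}\qquad\sum_{k\ge1}|\rho_k|^2\le\sum_{j\ge1}j|c_j|^2 .
\end{equation}
The second inequality is that of \cite{GG}.

For $0<s<1$ put $\rho^{[s]}(\vartheta)=|\Phi(se^{i\vartheta})|^2$, so that $\log\rho^{[s]}$ has Fourier coefficients $s^{|k|}v_k$. The inequality $x-y\le x\log(x/y)$ and Parseval's identity give
\[
\sum_{j\ge1}(1-s^{2j})|c_j|^2=\int(\rho-\rho^{[s]})\le\int\rho\log\frac{\rho}{\rho^{[s]}}=2\sum_{k\ge1}(1-s^k)a_k|\rho_k|^2 .
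\]
Now $(1-s^k)a_k\le(1-s)ka_k^+$, where $a_k^+=\max(a_k,0)$. Dividing by $1-s^2$ and letting $s\uparrow1$, we obtain
\begin{equation}\label{eq:rev}
\sum_{j\ge1}j|c_j|^2\le\sum_{k\ge1}ka_k^+|\rho_k|^2\le\sum_{k\ge1}|\rho_k|^2<\infty .
\end{equation}
So equality holds throughout \eqref{eq:gg} and \eqref{eq:rev}. Equality in \eqref{eq:gg} for $k=1$ means that $c_{j+1}=\zeta c_j$ for some $\zeta\in\mathbb C$ and all $j$. Then $\rho_k=\zeta^k$. Since $ka_k^+<1$ for some $k$, equality in \eqref{eq:rev} forces $\zeta=0$.
\end{proof}

\section{Sphere: Phase transitions}
\subsection{Background}
For continuous $W$, the functional $\F_\gamma$ is weakly lower semicontinuous and has a minimizer \cite{SS}. Every local minimizer $\rho$ solves \eqref{eq:gibbs}. Indeed, let $\tilde\rho=e^{K*\rho}/\int e^{K*\rho}$. By convexity of $\Ent$, moving to $(1-s)\rho+s\tilde\rho$ changes $\gamma\F_\gamma$ by at most $-s\int\rho\log(\rho/\tilde\rho)+O(s^2)$, so $\rho=\tilde\rho$. We also use the following criterion.

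\begin{lemma}[{\cite[Proposition 2.12]{CP}, \cite[Lemma 2.2]{MR2}}]\label{lem:cp}
Let $W$ be continuous and $\gs<\infty$. If $\bar\rho$ is the unique minimizer of $\F_{\gs}$, then $\gamma_c=\gs$ and the transition is continuous. If $\bar\rho$ is not a minimizer of $\F_{\gs}$, then $\gamma_c<\gs$ and the transition is discontinuous.
\end{lemma}

\subsection{Main result}
\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{(i) implies (ii).}
For $\gamma\le\gs$ we have $a_k\le n^{1-k}$. Since $b_1=1$ and $b_{k+1}/b_k=k/(k+n-1)\ge1/n$, condition \eqref{eq:dom} holds, strictly for $k\ge3$. For $n=2$ we apply Theorem~\ref{th:circle}.

For $n\ge3$ we check \eqref{eq:depth}. Using $\sum_{k\ge0}N_kx^k=(1+x)(1-x)^{1-n}$, we get
\[
\sum_{k\ge1}a_kN_k\le n\bigl(\chi(1/n)-1\bigr),\qquad\chi(x):=(1+x)(1-x)^{1-1/x}.
\]
The derivative of $\log\chi(x)=\log(1+x)+1-\sum_{j\ge1}\frac{x^j}{j(j+1)}$ is at least $\frac1{1+x}-\frac1{2(1-x)}$, which is nonnegative for $x\le\frac13$. So $\chi(1/n)\le\chi(1/3)=3$, and Theorem~\ref{th:sphere} applies.

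\smallskip\noindent\textbf{The other implications.}
By Lemma~\ref{lem:cp}, (ii) implies (iii) and (iv). If (i) fails, then $1/n<q<1$, and we use the quartic competitor of \cite{MR2}. Let
\[
\rho=1+\varepsilon t+\frac{\varepsilon^2}{2(1-q)}\Bigl(t^2-\frac1n\Bigr).
\]
For $h$ of mean zero, $\Ent(1+h)=\int(\frac12h^2-\frac16h^3+\frac1{12}h^4)+O(\|h\|_\infty^5)$. With $\int t^2=\frac1n$ and $\int t^4=\frac3{n(n+2)}$ this gives
\[
\gs\bigl(\F_{\gs}(\rho)-\F_{\gs}(\bar\rho)\bigr)=\frac{\varepsilon^4}{4n(n+2)}\Bigl(1-\frac{1-1/n}{1-q}\Bigr)+O(\varepsilon^5),
\]
which is negative for small $\varepsilon$. By Lemma~\ref{lem:cp}, both (iii) and (iv) fail.

\smallskip\noindent\textbf{Solutions above $\gs$.}
For bounded $\gamma$, solutions are bounded in $C^1$. By (ii), they therefore converge uniformly to $\bar\rho$ as $\gamma\downarrow\gs$. Since $B\le\|\rho\|_\infty A^2$, the $(n+1)$-th eigenvalue of $B$ is at most $\|\rho\|_\infty a_2$, which is less than $1$ for $\gamma$ near $\gs$. For a non-uniform solution, $1$ is an eigenvalue of $B$ by \eqref{eq:zero}. So fewer than $n$ eigenvalues exceed $1$, and the solution is monotone by Proposition~\ref{prop:index}. In particular $r_1>0$.

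Fix the pole. We apply the analytic Crandall--Rabinowitz theorem \cite{BuT} in $C([-1,1])$ at the simple eigenvalue $a_1=1$; compare \cite[Section 4]{SS}. The non-uniform zonal solutions near $(\bar\rho,\gs)$ form an analytic curve $(\rho_s,\gamma(s))$, parametrized by $s=r_1$.

Expand \eqref{eq:gibbs} in powers of $s$. Since $a_k<1$ for $k\ge2$, induction shows that the coefficient of $s^j$ in $\rho_s$ is a polynomial $\pi_jt^j+\dots$ of degree at most $j$. With $a_k$ evaluated at $\gs$,
\[
\pi_1=n,\qquad(1-a_2)\pi_2=\frac{n^2}2,\qquad(1-a_3)\pi_3=\frac{n^3}6+na_2\pi_2 .
\]
Hence $r_2\sim C_2s^2$ and $r_3\sim C_3s^3$ with $C_2,C_3>0$, and $r_k=O(s^4)$ uniformly in $k\ge4$. Summing \eqref{eq:kw} by parts gives
\[
\frac{\gamma(s)}{\gs}-1=\sum_{k\ge1}(\theta_k-\theta_{k+1})\frac{r_kr_{k+1}}{r_1}=(\theta_1-\theta_2)r_2+(\theta_2-\theta_3)\frac{r_2r_3}{s}+O(s^6).
\]
Here $\theta_2=nq\,\theta_1$ and $\theta_3\le\frac{n+1}{2n}\theta_1$. The right side is thus asymptotic to a positive multiple of $s^2$ if $q<1/n$, and of $s^4$ if $q=1/n$. In both cases the analytic function $\gamma(s)$ is strictly increasing for small $s>0$. Since $s=|\int x\rho_s|$, the claim follows.
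\end{proof}

\subsection{Metastable states below a continuous transition}
We add a narrow, deep well to the linear kernel. The well is deep enough to hold a cluster together, but too shallow for the cluster to have lower free energy than $\bar\rho$.

\begin{proof}[Proof of Theorem~\ref{th:half}]
Choose $c\in(1,2)$ such that $s_0:=1/(c(\frac12+\eta))<1$. For a large integer $p$ put
\[
\phi(t)=\Bigl(\frac{1+t}2\Bigr)^p,\qquad\varepsilon=[\phi]_0\asymp p^{-d/2},\qquad\ell=\log\frac1\varepsilon,
\]
and define
\[
W(t)=-\alpha nt-c\ell\phi(t),\qquad\alpha=1-c\ell[\phi]_1 .
\]
By Lemma~\ref{lem:coef}, $0\le[\phi]_k\le\varepsilon$. So for large $p$ we have $\alpha\in(0,1]$, Assumption~\ref{as:am} holds, $\hat W_1=-1$, and $|\hat W_k|\le2\ell\varepsilon$ for $k\ge2$. In particular $\gs=1$. Constants below depend only on $n$, $\eta$ and $c$.

\smallskip\noindent\textbf{An entropy bound.}
Put $S=S(\rho)=(\int\rho\,\phi*\rho)^{1/2}\in(0,1]$ and $f=\phi*\rho/S$. As $\phi$ is positive semidefinite and $\phi(1)=1$, the Cauchy--Schwarz inequality gives $0\le f\le1$. By convexity, $\int e^{\ell f}\le1+e^\ell\int f=1+1/S$. The Gibbs variational inequality yields
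\begin{equation}\label{eq:ent}
\Ent(\rho)\ge\ell\int\rho f-\log\int e^{\ell f}\ge\ell S-\log(1+1/S).
\end{equation}

\smallskip\noindent\textbf{A local minimizer.}
Let $\gamma\in[\frac12+\eta,1]$ and minimize $\F_\gamma$ over the weakly compact set of probability measures with $S\ge s_0$. Where $S=s_0$, \eqref{eq:ent} gives $\gamma\F_\gamma\ge\ell(s_0-\gamma cs_0^2/2)-C$.

The uniform density on a cap of radius $(p\ell)^{-1/2}$ has $S^2\ge1-1/\ell$ and entropy $\ell+O(\log\ell)$. For this density $\gamma\F_\gamma\le\ell(1-\gamma c/2)+C\log\ell$. Since $\gamma c\ge1/s_0$,
\[
\Bigl(s_0-\frac{\gamma cs_0^2}2\Bigr)-\Bigl(1-\frac{\gamma c}2\Bigr)\ge\frac{(1-s_0)^2}{2s_0}>0 .
\]
So for large $p$, uniformly in $\gamma$, the constrained minimizer has $S>s_0$ and is a local minimizer. It is not uniform because $S(\bar\rho)=\sqrt\varepsilon$.

\smallskip\noindent\textbf{Continuity of the transition.}
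Let $\rho$ be a global minimizer of $\F_1$. Comparison with $\bar\rho$ gives $\Ent(\rho)\le n/2+c\ell S^2/2$. By \eqref{eq:ent},
\[
(1-c/2)\,\ell S\le n/2+\log(1+1/S).
\]
Distinguishing the cases $S\le1/\ell$ and $S>1/\ell$, we find $\ell S\le C\log\ell$. Since $0\le\phi*\rho\le S$, equation \eqref{eq:gibbs} gives $\rho\le M:=e^n\ell^{C}$.

Write $\rho=1+h+g$, where $h$ is the component of degree one. Then $|h|\le n$. Put $\tilde\rho=e^h/\int e^h\le M$, so that
\[
\Ent(\rho)-\tfrac12\|h\|_2^2=\int\rho\log\frac\rho{\tilde\rho}+\Bigl(\tfrac12\|h\|_2^2-\log\int e^h\Bigr).
\]
The first term on the right is at least $\|\rho-\tilde\rho\|_2^2/(2M)$. The second is at least $\|h\|_2^4/C$, because the moments $\int t^{2j}d\mu_d=\frac{(2j-1)!!}{n(n+2)\cdots(n+2j-2)}$ are at most the Gaussian moments $(2j-1)!!\,n^{-j}$, strictly so for $j=2$. Also $\|g\|_2\le\|\rho-\tilde\rho\|_2+C\|h\|_2^2$. Hence
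\[
\|g\|_2^2+\|h\|_2^4\le CM\bigl(\Ent(\rho)-\tfrac12\|h\|_2^2\bigr)\le CM\ell\varepsilon\,\|g\|_2^2,
\]
where the last step uses $\F_1(\rho)\le\F_1(\bar\rho)$ again. As $M\ell\varepsilon\to0$ when $p\to\infty$, we get $\rho=\bar\rho$ for large $p$. Lemma~\ref{lem:cp} completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}
We apply the results to the four models considered in \cite[Section 6]{SS}.

\subsection{Noisy Transformers}
The kernel $W(t)=-\beta^{-1}e^{\beta t}$, $\beta>0$, satisfies Assumption~\ref{as:am}. By \cite{SS}, $\hat W_k=-2^{n/2-1}\beta^{-n/2}\Gamma(n/2)I_{k+n/2-1}(\beta)$. The ratios $\hat W_{k+1}/\hat W_k$ decrease by the Tur\'an inequality $I_\nu^2>I_{\nu-1}I_{\nu+1}$ for modified Bessel functions \cite{TN}. The condition $q\le1/n$ reads $\beta\le\beta_*$, where $\beta_*$ is the unique positive root of $nI_{n/2+1}(\beta)=I_{n/2}(\beta)$ \cite{MR2}. Theorem~\ref{th:main} gives the following.

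\begin{proposition}[Noisy transformer on $\Sp^{n-1}$]
Let $n\ge2$ and $0<\beta\le\beta_*$. The uniform state is the only stationary solution if and only if
\[
\gamma\le\gs=\frac{\beta^{n/2}}{2^{n/2-1}\Gamma(n/2)\,I_{n/2}(\beta)} .
\]
For $\beta>\beta_*$, non-uniform solutions exist for some $\gamma<\gs$.
\end{proposition}

The earlier ranges were $\gamma<\frac{n-2}{4\max(1,\beta)e^\beta}$ in \cite{SS} and $\gamma\le\gs/2$ in \cite{MR2}.

\subsection{Onsager model}
On the circle the kernel $W=|\sin\vartheta|$ is $\pi$-periodic, with $\hat W_{2k}=-\frac2{\pi(4k^2-1)}$. Since $3k\le4k^2-1$, Theorem~\ref{th:circle} with $m=2$ shows that $\bar\rho$ is the only solution exactly when $\gamma\le\gs=3\pi/2$. For $n\ge3$ the transition is discontinuous \cite{SS}.

\subsection{Opinion dynamics}
Let $W(t)=-(1+t)^p$ with an integer $p\ge1$. Then $\hat W_k=0$ for $k>p$. For $k\le p$, formula \eqref{eq:rod} shows that $\hat W_{k+1}/\hat W_k$ is the mean of the probability measure proportional to $(1+t)^{p-k}\mu_{d+2k}$. This mean equals $\frac{p-k}{p+k+n-1}$, which decreases in $k$. (The ratio printed in \cite[Section 6.3]{SS} lacks the $p$ in the denominator.) So statements (i)--(iv) of Theorem~\ref{th:main} hold if and only if $p\le2n/(n-1)$.

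\subsection{Localized spherical Gaussian kernel}
Let $-W$ be the heat kernel at time $\varepsilon$, so that $-\hat W_k$ is proportional to $e^{-\lambda_k\varepsilon}$. By \eqref{eq:rod} and $\lambda_k=(k-1)(k+d)+d$, the function $-W'$ is a positive multiple of the heat kernel of $\Sp^{d+2}$. Iterating gives Assumption~\ref{as:am}. The ratios $\hat W_{k+1}/\hat W_k=e^{-(2k+n-1)\varepsilon}$ decrease. So (i)--(iv) hold if and only if $\varepsilon\ge\frac{\log n}{n+1}$.

\appendix
\section{Proofs of auxiliary lemmas}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:Q}]
(a) Write $z=\sqrt{(1-t^2)(1-s^2)}$. On $\Sp^\delta$, $\delta\ge2$, the convolution of zonal functions is
\[
(K*_\delta f)(t)=\iint K(ts+z\omega)f(s)\,d\mu_{\delta-1}(\omega)\,d\mu_\delta(s),
\]
and it has coefficients $[K]^\delta_k[f]^\delta_k$. Comparing coefficients by \eqref{eq:rod} gives $(K*_df)^{(j)}=\kappa_j^d\,K^{(j)}*_{d+2j}f^{(j)}$. By \eqref{eq:rod} and \eqref{eq:mu},
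\begin{equation}\label{eq:Qj}
Q_j(t,s)=\kappa_j^{d-1}z^j\int K^{(j)}(ts+z\omega)\,d\mu_{d-1+2j}(\omega),\qquad\kappa_j^d\mu_{d+2j}=\kappa_j^{d-1}(1-s^2)^j\mu_d .
\end{equation}
Substituting and multiplying by $(1-t^2)^{j/2}$ gives (a).

(b) Symmetry is clear. For the inequalities, apply Lemma~\ref{lem:coef} to $\omega\mapsto K(ts+z\omega)$.

(c) The functions $\psi_k=\sqrt{N_k/\lambda_k}\,D_1G_k$, $k\ge1$, form an orthonormal basis of $L_2(\mu_d)$. By (a) they are eigenfunctions of $Q_1$ with eigenvalues $a_k\ge0$. So $Q_1(t,s)=\sum_ka_k\psi_k(t)\psi_k(s)$, with uniform convergence. It remains to show that $\sum_kb_k\psi_k(t)^2\le d/(d-1)$ for $|t|<1$.

Consider $K_\tau(t)=-d\log(1-\tau t)$ with $0<\tau<1$. As $\tau\uparrow1$, the derivative $K_\tau^{(k)}$ increases to $d\,(k-1)!\,(1-t)^{-k}$. By \eqref{eq:rod} and the second identity in \eqref{eq:Qj},
\[
[K_\tau]_k\ \uparrow\ d\,(k-1)!\,\kappa_k^{d-1}\int(1+t)^k\,d\mu_d=\frac{d\,(k-1)!}{d(d+1)\cdots(d+k-1)}=b_k .
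\]
Applying the expansion of $Q_1$ and \eqref{eq:Qj} to $K_\tau$, we get
\[
\sum_{k\ge1}[K_\tau]_k\psi_k(t)^2=\frac{1-t^2}d\int K_\tau'\bigl(t^2+(1-t^2)\omega\bigr)\,d\mu_{d+1}(\omega)\le\int\frac{d\mu_{d+1}(\omega)}{1-\omega}.
\]
By symmetry and \eqref{eq:mu}, the last integral equals $\int(1-\omega^2)^{-1}d\mu_{d+1}=d/(d-1)$. Now let $\tau\uparrow1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
Identify $\mathfrak{so}(n)$ with $\bigwedge^2\R^n$, so that $L_\Omega u(x)=\ip{\Omega,x\wedge\nabla u(x)}$. The dimension in question is that of $E=\operatorname{span}\{x\wedge\nabla u(x):x\in\Sp^{n-1}\}$. Suppose that $\dim E\le n-1$.

Let $V=\{\Omega\in E:\Omega\wedge\Omega=0\}$ be the algebraic cone of decomposable elements of $E$. Each line in $V$ determines a two-dimensional subspace of $\R^n$. The union of these planes is semialgebraic of dimension at most $\dim V+1$. It contains the nonempty open cone over $\{\nabla u\ne0\}$. So $\dim V\ge n-1$, which forces $V=E$ and $\dim E=n-1$.

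Consequently $\Omega\wedge\Omega'=0$ for all $\Omega,\Omega'\in E$, so any two of the planes share a line. Planes with this property either all contain one line or all lie in a three-dimensional subspace. Ours span $\R^n$, so the second case requires $n=3$. In that case $E$ is spanned by two bivectors whose planes share a line. In all cases, therefore, $E\subset e\wedge\R^n$ for a unit vector $e$.

It follows that $\mathfrak{so}(e^\perp)$ annihilates $u$. As $n\ge3$, the group $SO(e^\perp)$ is transitive on each level set of $\ip{x,e}$. So $u$ is zonal, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} A.~Baernstein II and B.~A.~Taylor. Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.} 43, 1976.
\bibitem{BBR} K.~Balasubramanian, S.~Banerjee and P.~Rigollet. On the structure of stationary solutions to McKean--Vlasov equations with applications to noisy transformers. Preprint, 2025.
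\bibitem{Be} W.~Beckner. Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality. \emph{Ann. of Math.} 138, 1993.
\bibitem{BuT} B.~Buffoni and J.~Toland. \emph{Analytic Theory of Global Bifurcation}. Princeton University Press, 2003.
\bibitem{CL} E.~Carlen and M.~Loss. Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$. \emph{Geom. Funct. Anal.} 2, 1992.
\bibitem{CGPS} J.~A.~Carrillo, R.~S.~Gvalani, G.~A.~Pavliotis and A.~Schlichting. Long-time behaviour and phase transitions for the McKean--Vlasov equation on the torus. \emph{Arch. Ration. Mech. Anal.} 235, 2020.
\bibitem{CP} L.~Chayes and V.~Panferov. The McKean--Vlasov equation in finite volume. \emph{J. Stat. Phys.} 138, 2010.
\bibitem{DX} F.~Dai and Y.~Xu. \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}. Springer, 2013.
\bibitem{FL} A.~Frouvelle and J.-G.~Liu. Dynamics in a kinetic model of oriented particles with phase transition. \emph{SIAM J. Math. Anal.} 44, 2012.
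\bibitem{GG} P.~G\'erard and S.~Grellier. The cubic Szeg\H{o} equation. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 43, 2010.
\bibitem{KW} J.~L.~Kazdan and F.~W.~Warner. Curvature functions for compact 2-manifolds. \emph{Ann. of Math.} 99, 1974.
\bibitem{MR1} K.~Mun and M.~Rosenzweig. Phase transitions in Doi--Onsager, noisy transformer, and other multimodal models. arXiv:2604.16288, 2026.
\bibitem{MR2} K.~Mun and M.~Rosenzweig. Phase transitions for the noisy transformer model in arbitrary dimension. arXiv:2606.05140, 2026.
\bibitem{PW} F.~Pacella and T.~Weth. Symmetry of solutions to semilinear elliptic equations via Morse index. \emph{Proc. Amer. Math. Soc.} 135, 2007.
\bibitem{SS} A.~Shalova and A.~Schlichting. Solutions of stationary McKean--Vlasov equation on a high-dimensional sphere and other Riemannian manifolds. arXiv:2412.14813, version of December 2024.
\bibitem{TN} V.~R.~Thiruvenkatachar and T.~S.~Nanjundiah. Inequalities concerning Bessel functions and orthogonal polynomials. \emph{Proc. Indian Acad. Sci. Sect. A} 33, 1951.
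\end{thebibliography}

\end{document}
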